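\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Sm}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dual}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Traces, energy defects and non-uniqueness for forward--backward parabolic equations: the critical order is three}
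\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $ru_t+Au=f$, where the weight $r$ changes sign, $A$ is coercive of order $2s$, and $u$ is prescribed at the initial time where $r>0$ and at the final time where $r<0$. Finite energy solutions with square integrable traces always exist, but the classical uniqueness theorems require conditions on the weight. We show that uniqueness is false in general. It fails for $ru_t+\Delta^2u=0$ with a smooth weight, on every open set and in every dimension, and the energy equality does not restore it. We also find the exact threshold: solutions are unique for every form-bounded weight if and only if $2s<3$. The counterexample rests on a moment construction at infinitely many scales. Below the threshold we prove a transport formula in which traces are taken in the sense of convergence in measure.
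\end{abstract}
\tableofcontents

\section{Introduction}
In this paper we determine the orders of the spatial operator for which a forward--backward parabolic equation has a unique finite energy solution, whatever the coefficient of the time derivative.

To fix ideas, let $\Omega\subset\R^d$ be open and non-empty, let $s>0$ and $0<T<\infty$, and let $V=\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^d)$. Let $A(t)\colon V\to V^*$ be a measurable family of linear operators, uniformly bounded and uniformly coercive. We call such a family a \emph{coercive operator of order $2s$}. A real function $r$ on $\Omega$ is an \emph{admissible weight} if it is integrable on bounded subsets of $\Omega$ and $\int_\Omega|r|v^2\le C\|v\|_V^2$ for all $v\in V$. Every bounded measurable function is admissible. The \emph{half-range problem} is
\begin{equation}\label{eq:model}
\begin{aligned}
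ru_t+A(t)u&=f&&\text{in $L^2(0,T;V^*)$},\\
u(0)&=g_0&&\text{on $\{r>0\}$},\\
u(T)&=g_T&&\text{on $\{r<0\}$},
\end{aligned}
\end{equation}
where $g=(g_0,g_T)$ is square integrable with respect to $|r|\,dx$. If $u\in L^2(0,T;V)$ satisfies the equation, then $ru\in C([0,T];V^*)$. We call $u$ a \emph{generalised solution} if the values of $ru$ at $\tau=0,T$ have the form $r\,u(\tau)$, with functions $u(\tau)\in L^2(|r|\,dx)$ that take the prescribed data. The formal energy equality is
\begin{equation}\label{eq:energyintro}
\int_\Omega r\,u(T)^2-\int_\Omega r\,u(0)^2+2\int_0^T\langle Au,u\rangle=2\int_0^T\langle f,u\rangle .
\end{equation}
It supplies the a priori bound needed for existence. Two questions remain:
\begin{enumerate}[label=(\roman*),noitemsep]
\item is the generalised solution unique, with no condition on how $r$ changes sign?
\item if it is not, does \eqref{eq:energyintro} single out one solution?
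\end{enumerate}

Such problems go back to the theory of electron scattering \cite{BRS}. They occur in stationary kinetic theory \cite{GMP} and in boundary layers with reversed flow \cite{DMR}. Baouendi and Grisvard \cite{BG} proved well posedness for $r(x)=x$ and $A=(-1)^m\partial_x^{2m}$ by means of the trace inequality
\begin{equation}\label{eq:traceineq}
\int_\Omega|r|\big(u(0)^2+u(T)^2\big)\le C\big(\|u\|_{L^2(0,T;V)}^2+\|ru_t\|_{L^2(0,T;V^*)}^2\big).
\end{equation}
For symmetric $A$, this inequality is tied to the Riesz basis property of the eigenfunctions of $Ae=\lambda re$. That property was established for power-like turning points by Beals \cite{Beals} and, for higher order operators, by \'Curgus and Langer \cite{CL}. Volkmer \cite{Vol} showed that it can fail, and Parfenov \cite{Parf} characterised it for odd weights in the second order case.

Generalised solutions of abstract equations of this type were studied by Kislov \cite{Kis}, Pyatkov and Abasheeva \cite{PA,Pya} and Antipin \cite{Ant}. Nonlinear and time-dependent versions are treated by Paronetto \cite{Par04,Par20,Par21}. The standard routes to uniqueness use \eqref{eq:traceineq}, a corresponding interpolation identity \cite{Pya}, or the similarity of $r^{-1}A$ to a self-adjoint operator \cite{Kar,Kos}. The failure of these conditions does not itself imply non-uniqueness. For kinetic Fokker--Planck equations, for instance, the natural trace inequality can fail \cite{NV} although the boundary value problem is well posed \cite{Zhu,Val}. To our knowledge, question (i) has remained open. We answer both questions as follows.

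\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be any non-empty open set and let $s>0$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Let $s\ge 3/2$. There is an admissible weight $r$, non-zero almost everywhere, for which the following hold for every $T$ and every coercive operator $A$ of order $2s$.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Problem \eqref{eq:model} with $f=0$ and $g=0$ has a non-zero generalised solution. If $d\ge2$, these solutions form an infinite-dimensional space.
\item For $f=0$ and every $g$ outside a certain closed hyperplane, at least two generalised solutions satisfy \eqref{eq:energyintro}, and no generalised solution belongs to $C([0,T];L^2(|r|\,dx))$.
\end{enumerate}
If $s>3/2$, the weight can be taken in $C^\infty(\R^d)$, bounded together with all its derivatives.
\item Let $s<3/2$. For every admissible weight, every coercive operator of order $2s$ and all data $f,g$, problem \eqref{eq:model} has exactly one generalised solution, and it satisfies \eqref{eq:energyintro}.
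\end{enumerate}
\end{theorem}

Part (A) is the main result, and part (B) shows that its range is sharp. The proof has three ingredients:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item a criterion showing that uniqueness is decided by the sign of a quadratic form, the \emph{energy defect}, which does not involve $A$;
\item a proof that this form vanishes whenever truncations act boundedly on $V$, which also covers weights that depend on time;
\item an explicit weight, and a function in the energy space, for which one unit of energy is concentrated at a single point of the initial line.
\end{enumerate}
Our weights have infinitely many turning points, and at the endpoint $s=3/2$ the weight is unbounded. We do not decide whether uniqueness can fail with finitely many turning points, or with a bounded weight when $s$ equals $3/2$.

\paragraph{Organisation of the paper.}
Part I is abstract. The function spaces are introduced in \S\ref{sec:spaces}, existence and the uniqueness criterion are proved in \S\ref{sec:solutions}, and the transport formula is proved in \S\ref{sec:trunc}. Part II deals with Sobolev spaces: Theorem \ref{thm:main}(B) is proved in \S\ref{sec:examples} and Theorem \ref{thm:main}(A) in \S\ref{sec:nonunique}. The latter does not use \S\ref{sec:trunc} or \S\ref{sec:examples}.

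\paragraph{Notation and conventions.}
\begin{itemize}[noitemsep]
\item All spaces are real. A prime on a function of $t$ denotes the time derivative.
\item We set $\V=L^2(0,T;V)$ and $\V^*=L^2(0,T;V^*)$. The pairing of $V^*$ with $V$ is $\langle\cdot,\cdot\rangle$ and that of $\V^*$ with $\V$ is $\dual\cdot\cdot$. The symbol $\iint$ stands for integration over time and space.
\item The $H^s(\R^d)$ norm is defined by the Fourier weight $(1+|\xi|^2)^{s/2}$, and $|\cdot|_s$ is the seminorm with weight $|\xi|^s$.
\item For a symmetric bilinear form $\Q$ we write $\Q(u)=\Q(u,u)$.
\end{itemize}

\part{Theory}

\section{The spaces $\W$ and $\W_2$}\label{sec:spaces}
Here we set up the space in which solutions are sought and show that regular functions are dense in it. The following is assumed throughout Part I.

\begin{ass}\label{ass:basic}
$(X,\mu)$ is a $\sigma$-finite measure space, and $V$ is a separable Hilbert space embedded continuously and densely in $L^2(\mu)$, so that $V\subset L^2(\mu)\subset V^*$. The weight $r\colon[0,T]\times X\to\R$ is bounded, measurable, and Lipschitz in $t$ uniformly in $x$.
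\end{ass}

\begin{remark}\label{rem:normalise}
An admissible weight $r$ on $\Omega$ is covered by taking $\mu=(1+|r|)\,dx$ and the bounded weight $r/(1+|r|)$. Indeed, $\mu$ is a Radon measure, so $C_c^\infty(\Omega)$ is dense in $L^2(\mu)$. This normalisation changes neither the functional $v\mapsto\int ruv\,dx$ nor the measure $|r|\,dx$.
\end{remark}

Let $\nu$ be the measure on $\{0,T\}\times X$ which equals $|r(\tau)|\mu$ on $\{\tau\}\times X$. It is carried by the two sets
\begin{align*}
\Sigma_\inn&=\big(\{0\}\times\{r(0)>0\}\big)\cup\big(\{T\}\times\{r(T)<0\}\big),\\
\Sigma_\out&=\big(\{0\}\times\{r(0)<0\}\big)\cup\big(\{T\}\times\{r(T)>0\}\big).
\end{align*}
The subscripts ``in'' and ``out'' indicate the inner product or norm of $L^2(\nu)$ on these sets. For $h=(h_0,h_T)$ and $k=(k_0,k_T)$ in $L^2(\nu)$ we put
\[
[h,k]:=\int_X r(T)h_Tk_T-\int_X r(0)h_0k_0=(h,k)_\out-(h,k)_\inn .
\]

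\subsection{The weak time derivative and weak traces}
\begin{defn}\label{def:W}
For $u\in\V$ let $Du:=(ru)'-r'u$, a $V^*$-valued distribution on $(0,T)$. Define
\[
\W:=\{u\in\V: Du\in\V^*\},\qquad \|u\|_\W:=\|u\|_\V+\|Du\|_{\V^*}.
\]
For $u\in\W$ we have $ru\in H^1(0,T;V^*)\subset C([0,T];V^*)$. We let $\W_2$ be the set of $u\in\W$ for which there is $h\in L^2(\nu)$ with
\[
(ru)(0)=r(0)h_0,\qquad (ru)(T)=r(T)h_T\qquad\text{in }V^*.
\]
Since $V$ is dense in $L^2(\mu)$, this $h$ is unique. We call it the \emph{weak trace} $\tr u$.
\end{defn}

The term $r'u$ accounts for the time dependence of the pairing $\int r(t)uv$, as in the weak time derivative on evolving spaces \cite{ACDE}; see \cite{Par04,Par20} for indefinite pairings. The space $\Sm:=H^1(0,T;V)$ is contained in $\W_2$. For $\varphi\in\Sm$ we have $D\varphi=r\varphi'$ and $\tr\varphi=(\varphi(0),\varphi(T))$. Integration by parts between $H^1(0,T;V^*)$ and $\Sm$ gives, for $u\in\W$ and $\varphi\in\Sm$,
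\begin{equation}\label{eq:ibp}
\langle(ru)(T),\varphi(T)\rangle-\langle(ru)(0),\varphi(0)\rangle=\dual{Du}{\varphi}+\dual{D\varphi}{u}+\iint r'u\varphi .
\end{equation}

\begin{defn}[Energy defect]
For $u,v\in\W_2$ define
\[
\Q(u,v):=[\tr u,\tr v]-\dual{Du}{v}-\dual{Dv}{u}-\iint r'uv .
\]
\end{defn}
By \eqref{eq:ibp}, $\Q(u,\varphi)=0$ whenever $\varphi\in\Sm$.

\subsection{Approximation by regular functions}
Fix a smooth function $\vartheta\colon[0,T]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $T$. Multiplication by $\vartheta$ is bounded on $\W$, because $D(\vartheta u)=\vartheta Du+\vartheta'ru$.

\begin{lem}\label{lem:density}
Let $u\in\W$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For small $\varepsilon>0$ there are $u_\varepsilon\in\Sm$ with $u_\varepsilon\to u$ in $\W$ and
\[
u_\varepsilon(0)=\frac1\varepsilon\int_0^\varepsilon u,\qquad u_\varepsilon(T)=\frac1\varepsilon\int_{T-\varepsilon}^Tu .
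\]
For $\tau\in\{0,T\}$ they satisfy
\begin{equation}\label{eq:rates}
\|u_\varepsilon(\tau)\|_V=o(\varepsilon^{-1/2}),\qquad\|r(\tau)u_\varepsilon(\tau)-(ru)(\tau)\|_{V^*}=o(\varepsilon^{1/2}).
\end{equation}
\item If $u\in\W_2$ and $\tr u=0$, then $\Q(u)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $r$ to $t<0$ and $t>T$ by its end values. Extend $v=\vartheta u$ by zero to $t>T$, and let $S_\varepsilon v(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}v$. Then $S_\varepsilon v\to v$ in $\V$, and
\begin{equation}\label{eq:commutator}
DS_\varepsilon v(t)=S_\varepsilon\big((rv)'\big)(t)-\frac{r(t+\varepsilon)-r(t)}{\varepsilon}\,v(t+\varepsilon).
\end{equation}
The first term tends to $(rv)'$ in $\V^*$. The difference quotients of $r$ are bounded and converge almost everywhere, so the second term tends to $r'v$ in $L^2(0,T;L^2(\mu))$. Hence $S_\varepsilon v\to v$ in $\W$. Treat $(1-\vartheta)u$ in the same way with backward averages, and let $u_\varepsilon$ be the sum of the two approximations. The Cauchy--Schwarz inequality gives
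\begin{gather*}
\|u_\varepsilon(0)\|_V\le\varepsilon^{-1/2}\|u\|_{L^2(0,\varepsilon;V)},\\
\|r(0)u_\varepsilon(0)-(ru)(0)\|_{V^*}\le C\varepsilon^{1/2}\big(\|(ru)'\|_{L^2(0,\varepsilon;V^*)}+\|u\|_{L^2(0,\varepsilon;V)}\big),
\end{gather*}
and likewise at $T$. This proves (i).

For (ii), extend $u$ by zero to $\R$. Then $ru\in H^1(\R;V^*)$, and \eqref{eq:commutator} holds on $\R$ with $v=u$. The function $\varphi=S_\varepsilon u\in H^1(\R;V)$ has compact support, so $2\dual{D\varphi}\varphi+\iint r'\varphi^2=0$, with time integrals over $\R$. Now let $\varepsilon\to0$.
\end{proof}

\section{Generalised solutions}\label{sec:solutions}
We next introduce the spatial operator and reduce uniqueness to a property of $\Q$.

\begin{ass}\label{ass:A}
The linear operators $A(t)\colon V\to V^*$ are uniformly bounded, $t\mapsto\langle A(t)v,w\rangle$ is measurable for all $v,w\in V$, and there is $c_A>0$ such that
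\[
a(u):=\dual{Au}{u}-\frac12\iint r'u^2\ge c_A\|u\|_\V^2\qquad\text{for all }u\in\V .
\]
\end{ass}

\begin{defn}\label{def:solution}
Let $f\in\V^*$ and $g\in L^2(\Sigma_\inn,\nu)$. A \emph{generalised solution} with data $(f,g)$ is a function $u\in\W_2$ with
\[
Du+Au=f,\qquad \tr u=g\ \text{ on }\Sigma_\inn .
\]
It is \emph{strong} if there are $\varphi_n\in\Sm$ with $\varphi_n\to u$ in $\W$ and $\tr\varphi_n\to\tr u$ in $L^2(\nu)$. We write $\mathcal N$ for the space of generalised solutions with zero data.
\end{defn}

A generalised solution satisfies
\begin{equation}\label{eq:Qsolution}
\Q(u)=\|\tr u\|_\out^2+2a(u)-\|g\|_\inn^2-2\dual fu,
\end{equation}
so the energy equality is the statement $\Q(u)=0$. A function $u\in\V$ is a generalised solution with $\tr u=h$ on $\Sigma_\out$ if and only if, for all $\varphi\in\Sm$,
\begin{equation}\label{eq:weakform}
-\dual{D\varphi}{u}-\iint r'u\varphi+\dual{Au}{\varphi}+(h,\tr\varphi)_\out=\dual f\varphi+(g,\tr\varphi)_\inn .
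\end{equation}
Indeed, test functions vanishing at $0$ and $T$ give the equation, and comparison with \eqref{eq:ibp} identifies the weak trace.

\begin{remark}\label{rem:continuous}
If $r$ does not depend on time, then every generalised solution in $C([0,T];L^2(|r|\mu))$ is strong. This follows from the end values of $u_\varepsilon$ in Lemma \ref{lem:density}(i).
\end{remark}

\subsection{Existence}
Existence is well known and follows the method of Lions \cite{Lions}; compare \cite{Kis,PA,Ant}. We give the argument because we need the energy inequality.

\begin{prop}\label{prop:existence}
Under Assumption \ref{ass:A}, for all data $(f,g)$ there is a generalised solution with $\Q(u)\le0$.
\end{prop}
\begin{proof}
Take increasing finite-dimensional subspaces $\Sm_n\subset\Sm$ with dense union. We seek $u_n\in\Sm_n$ satisfying \eqref{eq:weakform} with $h=\tr u_n$ for all $\varphi\in\Sm_n$. By \eqref{eq:ibp}, the left-hand side with $u=\varphi$ and $h=\tr\varphi$ equals
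\[
a(\varphi)+\tfrac12\|\tr\varphi\|_\out^2+\tfrac12\|\tr\varphi\|_\inn^2 .
\]
This is positive definite, so $u_n$ exists. Testing with $u_n$ and using Young's inequality gives
\[
2a(u_n)+\|\tr u_n\|_\out^2\le2\dual f{u_n}+\|g\|_\inn^2 .
\]
Along a subsequence, $u_n\rightharpoonup u$ in $\V$ and $\tr u_n\rightharpoonup h$ in $L^2(\Sigma_\out,\nu)$. The limit satisfies \eqref{eq:weakform}. Weak lower semicontinuity and \eqref{eq:Qsolution} give $\Q(u)\le0$.
\end{proof}

\subsection{A criterion for uniqueness}
The decomposition in the next proof is of the kind used in Phillips' theory of dissipative boundary conditions \cite{Phi}.

\begin{theorem}[Criterion for uniqueness]\label{thm:criterion}
Let Assumption \ref{ass:A} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Generalised solutions are unique if and only if $\Q(u)\le0$ for all $u\in\W_2$. Moreover, every subspace of $\W_2$ on which $\Q$ is positive definite can be mapped linearly and injectively into $\mathcal N$.
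\item Suppose that $\Q$ takes both signs. Then there is $0\ne k\in L^2(\Sigma_\inn,\nu)$ with the following property. If $f=0$ and $(g,k)_\inn\neq0$, then at least two generalised solutions satisfy the energy equality, and no generalised solution is strong.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $v\in\mathcal N$ we have $\Q(v)=\|\tr v\|_\out^2+2a(v)$. Since \eqref{eq:weakform} is a closed condition on the pair $(u,h)$, the space $(\mathcal N,\Q)$ is a Hilbert space. For each $u\in\W_2$ the functional $\Q(u,\cdot)$ is continuous on it, because $Dv=-Av$ for $v\in\mathcal N$. By the Riesz representation theorem,
\[
\W_2=\mathcal M\oplus\mathcal N,\qquad\mathcal M:=\{u\in\W_2:\Q(u,v)=0\text{ for all }v\in\mathcal N\}.
\]
Let $u\in\mathcal M$. It is a generalised solution with data $(Du+Au,\tr u|_{\Sigma_\inn})$. The solution which Proposition \ref{prop:existence} provides for these data has the form $u+v$ with $v\in\mathcal N$. Therefore
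\[
\Q(u)\le\Q(u)+\Q(v)=\Q(u+v)\le0 .
\]
Thus $\Q$ is non-positive on $\mathcal M$ and positive definite on $\mathcal N$. A positive definite subspace meets $\mathcal M$ only in $0$, so the projection onto $\mathcal N$ is injective on it. Both claims follow.

(ii) Reversing time in $u$ and $r$ exchanges $\Sigma_\inn$ and $\Sigma_\out$ and changes the signs of $D$, $r'$ and $\Q$. The operator $(A^*-r')(T-t)$ satisfies Assumption \ref{ass:A} for the reversed weight, with the same form $a$. Since $\Q$ takes a negative value, part (i) for the reversed problem gives $0\ne z\in\W_2$ with
\[
Dz=A^*z-r'z,\qquad\tr z=0\ \text{ on }\Sigma_\out .
\]
Let $k=\tr z|_{\Sigma_\inn}$. Then $\Q(z)=-\|k\|_\inn^2-2a(z)<0$, so $k\ne0$ by Lemma \ref{lem:density}(ii). For every generalised solution $u$ with data $(0,g)$,
\begin{equation}\label{eq:Quz}
\Q(u,z)=-(g,k)_\inn+\dual{Au}z-\dual{A^*z-r'z}u-\iint r'uz=-(g,k)_\inn .
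\end{equation}
In particular $z\in\mathcal M$.

Now let $(g,k)_\inn\ne0$. A strong solution would satisfy $\Q(u,z)=\lim\Q(\varphi_n,z)=0$, which contradicts \eqref{eq:Quz}. Let $u$ be the generalised solution lying in $\mathcal M$. The Cauchy--Schwarz inequality for $-\Q$ on $\mathcal M$, together with \eqref{eq:Quz}, gives $\Q(u)<0$. Since $\Q$ takes a positive value, $\mathcal N\neq\{0\}$, so there is $v\in\mathcal N$ with $\Q(v)=-\Q(u)$. The two solutions $u\pm v$ satisfy $\Q(u\pm v)=0$.
\end{proof}

\section{Spaces on which truncations act: the transport theorem}\label{sec:trunc}
We now give a condition on $V$ alone under which $\Q$ vanishes for every weight. Let $\mathcal F$ be the set of smooth functions $\psi\colon\R\to\R$ whose derivative has compact support.

\begin{ass}[Truncation property]\label{ass:trunc}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item For every $\psi\in\mathcal F$ with $\psi(0)=0$ there is $C_\psi$ such that $\psi(v)\in V$ and $\|\psi(v)\|_V\le C_\psi\|v\|_V$ for all $v\in V$.
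\item There are $\chi_j\in L^1(\mu)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ almost everywhere, such that multiplication by $\chi_j$ is bounded on $V$ uniformly in $j$.
\end{enumerate}
\end{ass}

Let $L^0(\nu)$ be the space of $\nu$-classes of measurable functions, with convergence in measure on each set $\{0,T\}\times E$ with $\mu(E)<\infty$. It is a complete metrisable vector space, and its convergent sequences have subsequences which converge $\nu$-almost everywhere.

\begin{theorem}[Transport theorem]\label{thm:transport}
Let Assumption \ref{ass:trunc} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\tr|_{\Sm}$ has a unique continuous linear extension $\gamma\colon\W\to L^0(\nu)$.
\item If $u\in\W_2$, then $\gamma u=\tr u$.
\item If $u\in\W$ and $\|\gamma u\|_\inn<\infty$, then $\|\gamma u\|_\out<\infty$ and
\[
\|\gamma u\|_\out^2-\|\gamma u\|_\inn^2=2\dual{Du}u+\iint r'u^2 .
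\]
\end{enumerate}
In particular, $\Q=0$ on $\W_2$.
\end{theorem}

The proof uses renormalisation \cite{DL}, which has been applied to kinetic traces in \cite{Mis,Zhu}. The use of truncations to identify a duality pairing with an integral goes back to Brezis and Browder \cite{BB}. Here the sets $\{\pm r>0\}$ are merely measurable, so we first need a supply of multipliers. Put $\mathcal A:=V\cap L^1(\mu)\cap L^\infty(\mu)$.

\begin{lem}\label{lem:multipliers}
Let Assumption \ref{ass:trunc} hold.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item If $\sigma\in\mathcal A$ and $\psi\in\mathcal F$, then $\sigma\psi(v)\in V$ and $\|\sigma\psi(v)\|_V\le C_{\sigma,\psi}(1+\|v\|_V)$ for all $v\in V$.
\item Every $b\in L^1(\mu)$ with values in $\{-1,0,1\}$ is a limit in $L^1(\mu)\cap L^2(\mu)$ of elements of $\mathcal A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $y=\psi(v)-\psi(0)$. Choose $\Psi\in\mathcal F$ with $\Psi(\xi)=\xi^2$ for $|\xi|\le\|\sigma\|_\infty+2\|\psi\|_\infty$. Then
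\[
\sigma\psi(v)=\psi(0)\sigma+\tfrac14\big(\Psi(\sigma+y)-\Psi(\sigma-y)\big),
\]
and Assumption \ref{ass:trunc}(i) gives the bound.

(ii) Choose $\psi\in\mathcal F$ with $|\psi|\le1$ which equals $i$ near each $i\in\{-1,0,1\}$. Then $|\psi(\xi)-i|\le C|\xi-i|^2$ for these $i$ and all $\xi$. Take $v_n\in V$ with $v_n\to b$ in $L^2(\mu)$. The functions $\psi(v_n)$ belong to $\mathcal A$, are uniformly bounded, and tend to $b$ in $L^1(\mu)$.
\end{proof}

Since $V$ is separable, a $V$-valued function of time which is measurable in $L^2(\mu)$ is measurable in $V$. This applies to the compositions below.

\begin{proof}[Proof of Theorem \ref{thm:transport}]
Fix an even $\beta\in\mathcal F$ with $\beta(\xi)=\xi^2/2$ for $|\xi|\le1$ and $0\le\beta'(\xi)\le\xi$ for $\xi\ge0$. Put $\beta_j(\xi)=j^2\beta(\xi/j)$. For $\varphi\in\Sm$ and $\sigma\in L^1(\mu)\cap L^\infty(\mu)$, the chain rule gives
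\begin{equation}\label{eq:chain}
\int_X\sigma r(T)\beta_j(\varphi(T))-\int_X\sigma r(0)\beta_j(\varphi(0))=\iint(D\varphi)\,\sigma\beta_j'(\varphi)+\iint r'\sigma\beta_j(\varphi).
\end{equation}

(i) Let $\varphi_n\in\Sm$ tend to $0$ in $\W$, and let $\sigma\in\mathcal A$. Apply \eqref{eq:chain} with $j=1$ to $\vartheta\varphi_n$. By Lemma \ref{lem:multipliers}(i),
\[
\Big|\int_X\sigma r(0)\beta(\varphi_n(0))\Big|\le C_\sigma\|\varphi_n\|_\W\big(1+\|\varphi_n\|_\W\big)\to0 .
\]
Since $r$ and $\beta$ are bounded, for every $E$ with $\mu(E)<\infty$ we obtain
\[
\limsup_{n\to\infty}\int_E|r(0)|\beta(\varphi_n(0))\le C\,\|\sigma-\mathbf 1_E\sgn r(0)\|_{L^1(\mu)},
\]
with $C$ independent of $\sigma$. By Lemma \ref{lem:multipliers}(ii), the right-hand side can be made arbitrarily small. The same argument applies at $T$. As $2\beta(\xi)\ge\min(1,\xi^2)$, we conclude that $\tr\varphi_n\to0$ in $L^0(\nu)$. Thus $\tr|_\Sm$ is continuous for the norm of $\W$, and it extends uniquely by Lemma \ref{lem:density}(i).

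(ii) Let $h=\tr u$, let $\tau\in\{0,T\}$, and take $u_\varepsilon$ from Lemma \ref{lem:density}. For $\sigma\in\mathcal A$ and $\zeta\in C_c^\infty(\R)$, \eqref{eq:rates} and Lemma \ref{lem:multipliers}(i) give
\[
\int_X r(\tau)\big(u_\varepsilon(\tau)-h_\tau\big)\,\sigma\zeta(u_\varepsilon(\tau))=o(\varepsilon^{1/2})\,O(\varepsilon^{-1/2})\to0 .
\]
The integrand is bounded by the integrable function $C|\sigma r(\tau)|(1+|h_\tau|)$. Along a subsequence, $\tr u_\varepsilon\to\gamma u$ $\nu$-almost everywhere. Hence the function
\[
F=r(\tau)\big((\gamma u)_\tau-h_\tau\big)\zeta((\gamma u)_\tau)\in L^\infty(\mu)+L^2(\mu)
\]
satisfies $\int_XF\sigma=0$ for all $\sigma\in\mathcal A$. Lemma \ref{lem:multipliers}(ii) with $b=\mathbf 1_E\sgn F$ yields $F=0$. Using countably many $\zeta$ with no common zero, we get $\gamma u=h$.

(iii) Since $\beta_j'(v)=j\beta'(v/j)$, Assumption \ref{ass:trunc} gives
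\begin{equation}\label{eq:uniform}
\|\chi_j\beta_j'(v)\|_V\le C\|v\|_V\qquad\text{with $C$ independent of $j$.}
\end{equation}
Apply \eqref{eq:chain} with $\sigma=\chi_j$ and $\varphi=u_\varepsilon$, and let $\varepsilon\to0$ along the same subsequence. The functions $\chi_j\beta_j'(u_\varepsilon)$ are bounded in $\V$ and converge in $L^2(0,T;L^2(\mu))$, so they converge weakly in $\V$. Also $Du_\varepsilon\to Du$ strongly in $\V^*$. The boundary terms converge by dominated convergence, and the last term converges because $\beta_j$ is Lipschitz. Therefore
\[
\int_{\Sigma_\out}\chi_j\beta_j(\gamma u)\,d\nu-\int_{\Sigma_\inn}\chi_j\beta_j(\gamma u)\,d\nu=\dual{Du}{\chi_j\beta_j'(u)}+\iint r'\chi_j\beta_j(u).
\]
Now let $j\to\infty$, using $0\le\beta_j(\xi)\le\xi^2/2$ and $|\beta_j'(\xi)|\le|\xi|$. By \eqref{eq:uniform} and dominated convergence, $\chi_j\beta_j'(u)\rightharpoonup u$ in $\V$. So the right-hand side tends to $\dual{Du}u+\frac12\iint r'u^2$, while the integral over $\Sigma_\inn$ tends to $\frac12\|\gamma u\|_\inn^2$. Fatou's lemma shows that $\|\gamma u\|_\out<\infty$, and dominated convergence on $\Sigma_\out$ gives the identity.
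\end{proof}

\part{Applications}

\section{Operators of order less than three}\label{sec:examples}
We verify the truncation property for Sobolev spaces. For $s>1$ we use the following theorem of Bourdaud and Meyer \cite{BM} and Oswald \cite{Osw}: if $1<s<3/2$, then for every real $v\in H^s(\R)$,
\begin{equation}\label{eq:BM}
|v|\in H^s(\R)\qquad\text{and}\qquad\big\||v|\big\|_{H^s(\R)}\le C_s\|v\|_{H^s(\R)} .
\end{equation}
Its consequence for compositions is also known, and we include the short deduction.

\begin{prop}\label{prop:sobolev}
Let $0<s<3/2$, let $r$ be admissible, and let $\mu=(1+|r|)\,dx$. Then $V=\widetilde H^s(\Omega)$ satisfies Assumption \ref{ass:trunc}.
\end{prop}
\begin{proof}
For (ii), take $\chi_j(x)=\chi(x/j)$, where $\chi\in C_c^\infty(\R^d)$, $0\le\chi\le1$ and $\chi=1$ near $0$.

For (i), by density and weak compactness it suffices to consider $v\in C_c^\infty(\Omega)$, in which case $\psi(v)\in C_c^\infty(\Omega)$. Clearly $\|\psi(v)\|_{L^2}\le C\|v\|_{L^2}$. For $s<1$, the bound $|\psi(v)|_s\le C|v|_s$ follows from the Gagliardo form of the seminorm. For $s=1$ it follows from the chain rule.

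Let $1<s<3/2$, and first let $d=1$. Scaling \eqref{eq:BM} gives $|v_+|_s\le C|v|_s$. For $c>0$ and large $j$ we have $(v-c\chi_j)_+=(v-c)_+$, and $|\chi_j|_s=j^{1/2-s}|\chi|_s\to0$. Hence $|(v-c)_+|_s\le C|v|_s$ uniformly in $c>0$. Taylor's formula reads
\[
\psi(v)=\psi'(0)v+\int_0^\infty\big(\psi''(c)(v-c)_++\psi''(-c)(-v-c)_+\big)\,dc,
\]
so Minkowski's inequality gives $|\psi(v)|_s\le C_\psi|v|_s$. For $d\ge2$, apply this on lines parallel to the axes, and use that $|\xi|^{2s}$ is comparable to $\sum_i|\xi_i|^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(B)]
By Remark \ref{rem:normalise} and Proposition \ref{prop:sobolev}, Theorem \ref{thm:transport} applies, so $\Q=0$. Proposition \ref{prop:existence} gives existence, Theorem \ref{thm:criterion}(i) gives uniqueness, and \eqref{eq:Qsolution} gives the energy equality.
\end{proof}

\begin{remark}
With $\mu=dx$, the same proof covers bounded weights $r(t,x)$ that are Lipschitz in $t$, under Assumption \ref{ass:A}. No locality or maximum principle is required of $A$.
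\end{remark}

\section{Non-uniqueness for operators of order at least three}\label{sec:nonunique}
From now on $s\ge3/2$ and the weight does not depend on time. By Theorem \ref{thm:criterion}, we have to produce energy defects of both signs. They come from the following statement about functions of one variable, which is proved in \S\ref{sec:construction}.

\begin{prop}\label{prop:sequence}
Let $s\ge3/2$ and let $I\subset\R$ be a non-empty open interval. There exist an integer $N$, a weight $r\in L^1(\R)$, functions $w_n\in C_c^\infty(I)$ for $n\ge N$, a function $w_\infty\in L^2(|r|\,dx)$, and an increasing sequence of positive numbers $B_n$ for $n>N$, such that:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $\|w_n\|_{H^s}+\|w_{n-1}\|_{H^s}\le CB_n$ and $\|r(w_n-w_{n-1})\|_{H^{-s}}\le Cn^{-2}B_n^{-1}$ for $n>N$;
\item $rw_n\to rw_\infty$ in $L^1(\R)$;
\item $\int rw_n^2\to1+\int rw_\infty^2$;
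\item outside one point, $r$ is smooth and has only simple zeros. If $s>3/2$, then $r$ is smooth on $\R$ and bounded together with all its derivatives.
\end{enumerate}
\end{prop}

\subsection{Proof of non-uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:main}(A)]
Choose an open box $I\times U\subset\Omega$, with $U\subset\R^{d-1}$, and apply Proposition \ref{prop:sequence} to $I$. We regard $r=r(x_1)$ as a weight on $\Omega$. It is non-zero almost everywhere by (d). It is admissible because
\[
\int|r(x_1)|v^2\,dx\le\|r\|_{L^1(\R)}\sup_{x_1}\|v(x_1,\cdot)\|_{L^2}^2\le C\|v\|_{H^1(\R^d)}^2 .
\]

Put $\tau_n=\kappa n^{-2}B_n^{-2}$ for $n>N$, with $\kappa>0$ chosen so that $\sum_{n>N}\tau_n=T/2$. The times $t_n=\sum_{j>n}\tau_j$ decrease from $t_N=T/2$ to $0$. Define $w$ on $(0,T]$ by $w(t_n)=w_n$, $w(T)=0$ and linear interpolation in between. By (a),
\begin{align*}
\int_0^{T/2}\|w\|_{H^s}^2&\le C\sum_{n>N}\tau_nB_n^2\le C\sum_{n>N}n^{-2},\\
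\int_0^{T/2}\|rw'\|_{H^{-s}}^2&=\sum_{n>N}\tau_n^{-1}\|r(w_n-w_{n-1})\|_{H^{-s}}^2\le C\sum_{n>N}n^{-2}.
\end{align*}
For $\eta\in C_c^\infty(U)$ let $u_\eta(t)=w(t)\otimes\eta$; when $d=1$, $\eta$ is just a real number. The Fourier transform gives
\[
\|v\otimes\eta\|_{H^s}\le\|v\|_{H^s}\|\eta\|_{H^s},\qquad\|v\otimes\eta\|_{H^{-s}}\le\|v\|_{H^{-s}}\|\eta\|_{L^2},
\]
so $u_\eta\in\W$. Since $L^1(\R)$ embeds in $H^{-s}(\R)$, (b) gives $(ru_\eta)(0)=rw_\infty\otimes\eta$. Thus $u_\eta\in\W_2$ and $\tr u_\eta=(w_\infty\otimes\eta,0)$.

As $u_\eta\in H^1(t_n,T;V)$ for each $n$, property (c) yields
\[
2\dual{Du_\eta}{u_\eta}=-\|\eta\|_{L^2}^2\lim_{n\to\infty}\int rw_n^2=-\|\eta\|_{L^2}^2\Big(1+\int rw_\infty^2\Big).
\]
On the other hand, $[\tr u_\eta,\tr u_\eta]=-\|\eta\|_{L^2}^2\int rw_\infty^2$. Therefore
\[
\Q(u_\eta)=\|\eta\|_{L^2}^2,\qquad\Q\big(u_\eta(T-\cdot)\big)=-\|\eta\|_{L^2}^2 .
\]
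So $\Q$ takes both signs, and for $d\ge2$ it is positive definite on an infinite-dimensional space. Theorem \ref{thm:criterion} and Remark \ref{rem:continuous} now give all the claims.
\end{proof}

\begin{eg}[Abstract kinetic equations]
Take $\Omega=(0,1)$, $s=2$, $A=\partial_x^4$ with clamped ends, and the smooth weight above. In $H=L^2(|r|\,dx)$ the equation reads $J\psi'+L\psi=0$. Here $J=\sgn r$, and $L=|r|^{-1}\partial_x^4$ is self-adjoint and positive definite with compact resolvent.

Karabash \cite[Theorem 1.1]{Kar} proves that the half-range problem has a unique solution in $C([0,T];H)\cap C^1((0,T);H)$ for all data, provided that $JL$ is similar to a self-adjoint operator. Any solution in this class has finite energy, since $\frac{d}{dt}(J\psi,\psi)_H=-2(L\psi,\psi)_H$, and so it is a generalised solution. By Theorem \ref{thm:main}(A), for our weight there is no such solution when the data lie outside a closed hyperplane. Hence the similarity hypothesis cannot simply be dropped.
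\end{eg}

\subsection{Construction of the weight}\label{sec:construction}
The idea is easiest to describe for $s=2$. Suppose that, on quadratic polynomials, the weight acts as a mass $m$ at a point $y$. We replace this mass by a much smaller mass at a nearby point $y'$, together with a sign-changing cluster near a third point $z$, in such a way that the moments up to order two are unchanged. This works like a lever with fulcrum $z$: an affine function vanishing at $z$ has the same energy as before, but that energy is now carried by the small mass at $y'$. Rotating the graph of an affine function about $y$ until it vanishes at $z$ costs little in the sense of (a), provided that the lever is short. Repeating the step sends the energy into a point. For larger $s$, affine functions are replaced by polynomials of higher degree.

\paragraph{Scales and polynomials.}
We distinguish two cases.
\begin{itemize}[noitemsep]
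\item[] \emph{Case I: $s>3/2$.} Write $s=k+\frac12+\alpha$, with an integer $k\ge1$ and $0<\alpha\le1$. Put $\theta_n=4^{-n^2}$ and $\ell_n=16^{-n^2}$.
\item[] \emph{Case II: $s=3/2$.} Put $k=1$, $\theta_n=1/4$, $\ell_0=1$ and $\ell_n=2^{-n^{12}-4}\ell_{n-1}$.
\end{itemize}
In both cases $\theta_n\le1/4$ and $\ell_{n+1}\le\ell_n/16$ for $n\ge1$. After a translation we may assume that $0\in I$. Fix $N\ge2$ with $[-2\ell_N,2\ell_N]\subset I$. Constants below may depend on $s$ and $I$, but not on $n$.

Starting from $y_N=0$ and $m_N=1$, define for $n\ge N$
\[
z_n=y_n-\theta_n\ell_n,\qquad y_{n+1}=z_n+\ell_n,\qquad m_{n+1}=\theta_n^{2k}m_n,\qquad\delta_n=n^{-2}\theta_n\ell_n,
\]
and
\[
b_n=m_{n+1}^{-1/2}\ell_n^{-k}=m_n^{-1/2}(\theta_n\ell_n)^{-k},\qquad p_n(x)=b_n(x-z_n)^k .
\]
Then
\begin{equation}\label{eq:values}
p_n(y_n)=m_n^{-1/2},\qquad p_n(y_{n+1})=m_{n+1}^{-1/2}.
\end{equation}
We use three families of intervals, the last one for $n>N$:
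\[
J_n=[z_n-\delta_n,z_n+\delta_n],\qquad I_n=[y_n-2\ell_n,y_n+2\ell_n],\qquad K_n=[y_n-\tfrac12\ell_{n-1},y_n+\tfrac12\ell_{n-1}].
\]
We have $J_n\subset[y_n-\frac12\ell_n,y_n]$ and $\frac34\ell_n\le y_{n+1}-y_n\le\ell_n$. It follows that
\begin{equation}\label{eq:nested}
J_n\subset I_n\quad(n\ge N),\qquad I_n\subset K_n\subset I_{n-1}\quad(n>N),\qquad J_j\cap K_n=\emptyset\quad(j<n).
\end{equation}
In particular, the $J_n$ are pairwise disjoint, and the $K_n$ shrink to the point $y_\infty=\lim y_n$.

\begin{lem}[The clusters]\label{lem:clusters}
There are smooth functions $\rho_n$ supported in $J_n$ such that, with $R_n:=\sum_{j\ge n}\rho_j$,
\begin{gather}
\|R_n\|_{L^1}\le Cn^{4k-2}m_n,\label{eq:mass}\\
\int R_nP=m_nP(y_n)\quad\text{for every polynomial $P$ of degree at most $2k$},\label{eq:moments}\\
\int\rho_np_n^2=0,\qquad\int|\rho_n|p_n^2\le Cn^{-2}.\label{eq:fulcrum}
\end{gather}
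The function $R:=R_N$ is smooth outside $y_\infty$. In Case I it belongs to $C_c^\infty(\R)$.
\end{lem}
\begin{proof}
Choose $\omega_0,\dots,\omega_{2k-1}\in C_c^\infty(-1,1)$ such that, for $0\le i\le2k$, the integral $\int x^i\omega_j$ equals $1$ if $i=j$ and $0$ otherwise. For $0\le j\le2k$ let
\[
c_{n,j}:=m_n(y_n-z_n)^j-m_{n+1}(y_{n+1}-z_n)^j=m_n(\theta_n\ell_n)^j\big(1-\theta_n^{2k-j}\big).
\]
Note that $c_{n,2k}=0$. Define
\[
\rho_n(x):=\sum_{j=0}^{2k-1}c_{n,j}\,\delta_n^{-j-1}\,\omega_j\Big(\frac{x-z_n}{\delta_n}\Big).
\]
Then $\int\rho_n(x)(x-z_n)^j\,dx=c_{n,j}$ for all $0\le j\le2k$. The case $j=2k$ is the first claim in \eqref{eq:fulcrum}. By linearity,
\begin{equation}\label{eq:telescope}
\int\rho_nP=m_nP(y_n)-m_{n+1}P(y_{n+1})\qquad\text{whenever }\deg P\le2k .
\end{equation}
Since $0\le c_{n,j}\delta_n^{-j}\le m_nn^{2j}$, we have
\begin{equation}\label{eq:rhobounds}
\|\rho_n\|_{L^1}\le Cn^{4k-2}m_n,\qquad\|\partial_x^i\rho_n\|_{L^\infty}\le C_i\,n^{4k-2}m_n\delta_n^{-i-1}.
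\end{equation}
As $m_{n+1}\le m_n/16$, summation gives \eqref{eq:mass}. Summing \eqref{eq:telescope} gives \eqref{eq:moments}.

On $J_n$ we have $|p_n|\le b_n\delta_n^k=m_n^{-1/2}n^{-2k}$. With \eqref{eq:rhobounds}, this proves the second claim in \eqref{eq:fulcrum}.

The series defining $R$ is locally finite outside $y_\infty$. In Case I we have $m_n\le Ce^{-cn^3}$ for some $c>0$, while $\delta_n^{-1}=n^264^{n^2}$. So by \eqref{eq:rhobounds} the series converges uniformly together with all its derivatives.
\end{proof}

\paragraph{Passing from one polynomial to the next.}
For $n>N$ put $q_n:=p_n-p_{n-1}$ and
\[
B_n:=b_n\ell_{n-1}^{-\alpha}\quad\text{in Case I},\qquad B_n:=b_nn^{-6}\quad\text{in Case II}.
\]
Since $b_{n+1}\ge64b_n$, we have $B_{n+1}\ge2B_n$ in both cases. By \eqref{eq:values}, $q_n(y_n)=0$.

\begin{lem}[The increments]\label{lem:increments}
For $n>N$ there is a smooth function $v_n$, supported in $K_n$ and equal to $q_n$ on $I_n$, such that
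\[
\|v_n\|_{H^s}\le CB_n,\qquad\|Rv_n\|_{H^{-s}}\le Cn^{-2}B_n^{-1}.
\]
\end{lem}
\begin{proof}
On $K_n$ we have $|x-z_{n-1}|\le\frac32\ell_{n-1}$, so $|p_{n-1}|\le Cm_n^{-1/2}$ there. Also, $|x-z_n|$ is at most $\theta_n\ell_n$ on $J_n$, at most $3\ell_n$ on $I_n$, and at most $\ell_{n-1}$ on $K_n$. Hence
\begin{equation}\label{eq:qbounds}
\sup_{J_n}|q_n|\le Cm_n^{-1/2},\qquad\sup_{I_n}|q_n|\le Cm_{n+1}^{-1/2},\qquad\sup_{K_n}|q_n|\le Cb_n\ell_{n-1}^k .
\end{equation}

\emph{Step 1: definition of $v_n$ and the first bound.}
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi=1$ on $[-\frac14,\frac14]$. For $8\ell_n\le\lambda\le\ell_{n-1}$, the function
\[
\Theta_\lambda(x):=q_n(x)\,\chi\Big(\frac{x-y_n}\lambda\Big)
\]
is supported in $K_n$ and equals $q_n$ on $I_n$.

In Case I take $v_n=\Theta_{\ell_{n-1}}$. By scaling, the equivalence of norms on polynomials of degree at most $k$, and \eqref{eq:qbounds},
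\[
\|v_n\|_{H^s}\le C\ell_{n-1}^{1/2-s}\sup_{K_n}|q_n|\le Cb_n\ell_{n-1}^{-\alpha}=CB_n .
\]

In Case II let $M=n^{12}$ and $\lambda_i=2^{-i}\ell_{n-1}$ for $0\le i<M$. These numbers lie in the allowed range, and we take $v_n=M^{-1}\sum_{i<M}\Theta_{\lambda_i}$. Here $q_n(x)=(b_n-b_{n-1})(x-y_n)$, so
\[
\|\Theta_\lambda\|_{H^1}\le Cb_n\lambda^{1/2},\qquad\|\Theta_\lambda\|_{H^2}\le Cb_n\lambda^{-1/2}.
\]
For $i\le j$ it follows that
\[
|(\Theta_{\lambda_i},\Theta_{\lambda_j})_{H^{3/2}}|\le\|\Theta_{\lambda_i}\|_{H^2}\|\Theta_{\lambda_j}\|_{H^1}\le Cb_n^2\,2^{-(j-i)/2}.
\]
Summing over $i$ and $j$ gives $\|v_n\|_{H^{3/2}}\le Cb_nM^{-1/2}=CB_n$.

\emph{Step 2: the second bound.}
By \eqref{eq:nested}, $Rv_n=R_nq_n$, and this function is supported in $I_n$. If $\deg P\le k$, then \eqref{eq:moments} gives
\[
\int R_nq_nP=m_nq_n(y_n)P(y_n)=0 .
\]
Hence, for every $\phi\in H^s(\R)$ and every such $P$,
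\begin{equation}\label{eq:subtract}
\Big|\int Rv_n\phi\Big|\le\int_{I_n}|R_nq_n|\,|\phi-P| .
\end{equation}
We take $P$ from Lemma \ref{lem:taylor}, with $z=z_n$ and $\ell=3\ell_n$.

In Case I, split $R_n=\rho_n+R_{n+1}$. By \eqref{eq:mass}, \eqref{eq:rhobounds} and \eqref{eq:qbounds},
\[
\int|R_nq_n|\,|x-z_n|^k\le Cn^{4k-2}\big(m_n^{1/2}(\theta_n\ell_n)^k+m_{n+1}^{1/2}\ell_n^k\big)\le Cn^{4k-2}b_n^{-1}.
\]
Since $|\log(3\ell_n)|\le Cn^2$, \eqref{eq:subtract} and Lemma \ref{lem:taylor}(i) give
\[
\|Rv_n\|_{H^{-s}}\le Cn^{4k}\ell_n^\alpha b_n^{-1}=Cn^{4k}16^{-\alpha(2n-1)}B_n^{-1}\le Cn^{-2}B_n^{-1}.
\]

In Case II we have $m_n=16m_{n+1}$. By \eqref{eq:subtract}, Lemma \ref{lem:taylor}(ii), \eqref{eq:mass} and \eqref{eq:qbounds},
\[
\|Rv_n\|_{H^{-3/2}}\le Cn^2m_nm_{n+1}^{-1/2}\ell_n\le Cn^2b_n^{-1}=Cn^{-4}B_n^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sequence}]
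\emph{Step 1: the functions $w_n$.}
Choose $w_N\in C_c^\infty(I)$ equal to $p_N$ on $I_N$, and set $w_n=w_{n-1}+v_n$ for $n>N$. By induction and \eqref{eq:nested},
\[
w_n=p_n\ \text{ on }I_n,\qquad w_n=p_j\ \text{ on }J_j\quad(N\le j\le n).
\]
For $x\ne y_\infty$ the sequence $w_n(x)$ is eventually constant. Its limit $w_\infty$ equals $p_j$ on each $J_j$.

\emph{Step 2: properties \textup{(a)--(c)} hold for the weight $R$.}
Property (a) follows from Lemma \ref{lem:increments} and the geometric growth of $B_n$. By \eqref{eq:fulcrum},
\[
\int|R|w_\infty^2\le C\sum_jj^{-2}<\infty,\qquad\int Rw_\infty^2=\sum_j\int\rho_jp_j^2=0 .
\]
In contrast, \eqref{eq:fulcrum}, \eqref{eq:moments} and \eqref{eq:values} give, for every $n$,
\[
\int Rw_n^2=\sum_{j<n}\int\rho_jp_j^2+\int R_np_n^2=m_np_n(y_n)^2=1 .
\]
This is (c). Finally, $R(w_n-w_\infty)=R_{n+1}(p_n-w_\infty)$, and $|p_n|\le Cm_{n+1}^{-1/2}$ on $I_n$. So
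\[
\|R(w_n-w_\infty)\|_{L^1}\le Cn^{4k-2}m_{n+1}^{1/2}+\|R_{n+1}\|_{L^1}^{1/2}\Big(\int|R|w_\infty^2\Big)^{1/2}\to0,
\]
which is (b).

\emph{Step 3: making the zeros simple.}
Take non-negative $\zeta_i\in C_c^\infty(\R\setminus\{y_\infty\})$, $i\ge1$, such that the sets $\{\zeta_i>0\}$ cover $\R\setminus\{y_\infty\}$. For each $i$, we have $\zeta_iv_n=0$ for all but finitely many $n$. After multiplying $\zeta_i$ by a small positive constant, we may therefore assume that, for all $n>N$,
\[
\|\zeta_i\|_{C^i}+\|\zeta_i\|_{L^1}\le2^{-i},\qquad\|\zeta_iv_n\|_{H^{-s}}\le2^{-i}n^{-2}B_n^{-1},\qquad\int\zeta_iv_n^2\le2^{-i}4^{-n}.
\]
The function $Z=\sum_i\zeta_i$ is smooth, integrable, bounded together with all its derivatives, and positive outside $y_\infty$. It satisfies $\|Zv_n\|_{H^{-s}}\le n^{-2}B_n^{-1}$. Moreover, $w_n\to w_\infty$ in $L^2(Z\,dx)$, and hence $Zw_n\to Zw_\infty$ in $L^1(\R)$. So (a)--(c) hold for $r=R+cZ$, for every $c\in(0,1)$.

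By Sard's theorem we can choose $c$ such that $-c$ is a regular value of $R/Z$ on $\R\setminus\{y_\infty\}$. Then $r=Z(R/Z+c)$ has only simple zeros there, and (d) follows from Lemma \ref{lem:clusters}.
\end{proof}

\appendix
\section{Technical results}
\begin{lem}\label{lem:taylor}
Let $\phi\in H^s(\R)$, $z\in\R$ and $0<\ell\le1/4$. In each of the following cases there is a polynomial $P$ such that the stated bound holds for $|x-z|\le\ell$, with $C$ depending only on $s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s=k+\frac12+\alpha$ with an integer $k\ge1$ and $0<\alpha\le1$, then $\deg P\le k$ and
\[
|\phi(x)-P(x)|\le C\|\phi\|_{H^s}\,\ell^\alpha|\log\ell|\,|x-z|^k .
\]
\item If $s=3/2$, then $\deg P\le1$ and $|\phi(x)-P(x)|\le C\|\phi\|_{H^s}\,\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $z=0$.

(i) Let $P$ be the Taylor polynomial of $\phi$ at $0$ of degree $k$. For $|x|\le\ell$,
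\[
\Big|e^{ix\xi}-\sum_{j\le k}\frac{(ix\xi)^j}{j!}\Big|\le C|x|^k|\xi|^k\min(1,\ell|\xi|).
\]
Splitting the integral at $|\xi|=1$ and $|\xi|=1/\ell$, we find
\[
\int_\R\frac{|\xi|^{2k}\min(1,\ell^2\xi^2)}{(1+\xi^2)^s}\,d\xi\le C\ell^{2\alpha}|\log\ell| .
\]
The claim follows from Fourier inversion and the Cauchy--Schwarz inequality, since $|\log\ell|\ge1$.

(ii) Write $\phi=\phi_1+\phi_2$, where $\phi_1$ contains the frequencies $|\xi|\le1/\ell$ and $\phi_2$ contains the others. The Cauchy--Schwarz inequality gives
\[
\|\phi_1''\|_{L^\infty}\le C\ell^{-1}\|\phi\|_{H^{3/2}},\qquad\|\phi_2\|_{L^\infty}\le C\ell\,\|\phi\|_{H^{3/2}} .
\]
Take $P$ to be the Taylor polynomial of $\phi_1$ at $0$ of degree one.
\end{proof}

\end{document}
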